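\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cite}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{center}
{\LARGE\bf Existence and uniqueness of extreme}
\vskip 0.5cm
{\LARGE\bf horizons in nonlinear electrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.7cm
\begin{abstract} \noindent
Without assuming staticity or any spatial symmetry, it is proved that Einstein gravity coupled to nonlinear electrodynamics has exactly one compact extreme horizon for each nonzero set of angular momentum, electric charge and magnetic charge, provided the Hessian of the energy density is at least one half of its Maxwell value. The constant one half is optimal. In every causal theory the static near horizon geometry is $AdS_2\times S^2$. By contrast, every one-invariant Lagrangian which supports a regular magnetic black hole of finite mass admits a continuum of non-spherical static extreme horizons.
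\end{abstract}

\vskip 1cm

Nonlinear electrodynamics became a standard source for regular black holes after the Bardeen metric \cite{Bar} was recognized as the field of a nonlinear magnetic monopole \cite{ABG}. For a particular model the extreme limit was analysed in \cite{Mat}. Filyukov \cite{Fil} observed that a generic static, spherically symmetric extreme regular black hole has the near horizon geometry $AdS_2\times S^2$. Such products were recently studied for a general Lagrangian in \cite{KST}.

Much more is known for the Maxwell field. There a compact extreme horizon belongs to the Kerr--Newman family and is thus fixed by its charges. This was proved for static horizons in \cite{CT}, for axially symmetric ones in \cite{LP,KL1}, and in general in \cite{DL,CKL}. Colling \cite{Col} (see also \cite{KS}) showed that the null energy condition alone forces a rotating extreme horizon to have a Killing vector, which leaves open what horizons a given theory has. For Born--Infeld electrodynamics, Hale, Hennigar and Kubiz\v n\'ak \cite{HHK} found rotating solutions within an axially and equatorially symmetric ansatz. Some of them carry a field but no charge, so uniqueness cannot be taken for granted.

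The purpose of this letter is to extend the Kerr--Newman horizon theorem to nonlinear electrodynamics. We reduce the field equations to ordinary differential equations and classify the static horizons (statement A) and all horizons of convex duality invariant theories (B). We then prove the main existence and uniqueness theorem (C) and show that its hypothesis is sharp. At the end we return to regular black hole models, in which the universality found in \cite{Fil} fails once spherical symmetry is dropped (D).

Consider the action
\be
S=\frac{1}{16\pi}\int d^4x\sqrt{|g|}\,\big(\mathcal R+4L(X,Y)\big),
\ee
where $X$ and $Y$ are the two quadratic invariants of the field strength $F$. In a frame with $ds^2=2e^+e^-+e^ie^i$ we set $\star(e^1\wedge e^2)=e^-\wedge e^+$, and normalize the invariants so that $X=\frac12(E^2-B^2)$, $Y=EB$ for $F=E\,e^-\wedge e^++B\,e^1\wedge e^2$. The field equations are $dF=dG=0$, where $G=L_X\star F-L_YF$, and
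\be
\mathcal R_{\mu\nu}-\tfrac12\mathcal Rg_{\mu\nu}=2L_XF_{\mu\alpha}F_\nu{}^\alpha+2(L-YL_Y)g_{\mu\nu}.
\ee
Regarding $L$ as a function of $E$ and $B$, define
\be
D=\frac{\partial L}{\partial E},\qquad H=-\frac{\partial L}{\partial B},\qquad \rho=ED-L,\qquad p=ED+HB-\rho .
\ee
The energy density $\rho$ and the transverse pressure $p$ obey
\be\label{diff}
d\rho=E\,dD+H\,dB,\qquad dp=D\,dE+B\,dH .
\ee
Let $M=\partial(E,H)/\partial(D,B)$ be the Hessian of $\rho(D,B)$. For the Maxwell field, $L=X$, it is the unit matrix. It is assumed throughout that, at the field values which occur on the horizon, $L$ is smooth, $L_X>0$, $\rho\ge0$, and $M$ is finite and nondegenerate. Vacuum solutions are always admitted.

Take a degenerate Killing horizon whose generator preserves $F$. Let its cross section $\Sigma$ be compact, connected and oriented, with metric $\gamma$, Gauss curvature $\kappa$, area form $\epsilon$ and Hodge operator $*$. In Gaussian null coordinates $\mathcal R_{vv}=0$ on the horizon, so $F_{vi}=0$ there and the near horizon limit exists. It has the form \cite{KL2}
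\be\label{nh}
ds^2=2dv\left(dr+rh+\tfrac12r^2U\,dv\right)+\gamma,\qquad F=d(rE\,dv)+B\epsilon,
\ee
with a one-form $h$ and functions $U,E,B$ on $\Sigma$. By a {\it horizon} we mean these data up to diffeomorphisms of $\Sigma$ which preserve the orientation. The Einstein equations give $U=\frac12|h|^2-\frac12\nabla\cdot h-2p$ and
\be\label{ein}
(\kappa-2\rho)\gamma_{ij}=\tfrac12h_ih_j-\nabla_{(i}h_{j)} .
\ee
Their other components follow from the matter equations and the Bianchi identity \cite{KL2}. Since $\star(y\wedge dv)=-{*y}\wedge dv$ for a one-form $y$ on $\Sigma$, the equation $dG=0$ becomes
\be\label{max}
dH-Hh=-(L_X*{}+L_Y)(dE-Eh).
\ee

The first step is to obtain axial symmetry. This step is essentially contained in \cite{Col} and uses the method of \cite{DL,CKL}. We include a short derivation because it also yields the equations for the gauge field. There is a function $\Gamma=\psi^2>0$, unique up to scale, such that $K=\Gamma h+d\Gamma$ has zero divergence \cite{DL}. Equation (\ref{ein}) and its trace read
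\be\label{einK}
\nabla_{(i}K_{j)}=\frac{K_iK_j}{2\Gamma}+2\psi\nabla_i\nabla_j\psi-\Gamma(\kappa-2\rho)\gamma_{ij},\qquad
\kappa-2\rho=\frac{\Delta\psi}{\psi}+\frac{|K|^2}{4\Gamma^2}.
\ee
Contracting the first equation with $\nabla^iK^j$ and integrating by parts, one finds
\be\label{int1}
\int_\Sigma|\nabla_{(i}K_{j)}|^2=\int_\Sigma K(\Gamma)\left(\frac{|K|^2}{4\Gamma^2}+\frac{\Delta\psi}{\psi}-\kappa\right)=-2\int_\Sigma\rho\,K(\Gamma).
\ee
In terms of $\alpha=d(\Gamma E)+B\,{*K}$ and $\beta=d(\Gamma H)-D\,{*K}$, equation (\ref{max}) is $\beta=-L_X\,{*\alpha}-L_Y\alpha$. From (\ref{diff}) one has
\be\label{dp}
d(\Gamma p)=D\,d(\Gamma E)+B\,d(\Gamma H)-\rho\,d\Gamma ,
\ee
and therefore
\be\label{int2}
\int_\Sigma L_X|\alpha|^2=-\int_\Sigma\alpha\wedge\beta=\int_\Sigma\big(D\,K(\Gamma E)+B\,K(\Gamma H)\big)=\int_\Sigma\rho\,K(\Gamma).
\ee
Comparison of (\ref{int1}) and (\ref{int2}) shows that $\nabla_{(i}K_{j)}=0$ and $\alpha=\beta=0$. The second equation in (\ref{einK}) also gives
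\be\label{GB}
\int_\Sigma\kappa=\int_\Sigma\left(2\rho+\frac{|d\psi|^2}{\psi^2}+\frac{|K|^2}{4\Gamma^2}\right).
\ee
Hence $\Sigma$ is a sphere, apart from the flat torus with $\rho=h=0$, which we discard.

Suppose that $K\ne0$. Then $d\alpha=d\beta=0$ implies $K(B)=K(D)=0$, and so $K(\rho)=0$. Applying $K$ to the second equation in (\ref{einK}), one obtains $\nabla\cdot(\Gamma\nabla\chi)=|K|^2\chi/\Gamma$ for $\chi=K(\ln\psi)$. Multiplication by $\chi$ and integration give $\chi=0$. Contracting $\alpha=\beta=0$ with $K$ then shows that $E$ and $H$ are invariant too.

If $K=0$, then $\Gamma E$ and $\Gamma H$ are constant and $\nabla_i\nabla_j\psi\propto\gamma_{ij}$. Either $*d\psi$ is a nonzero Killing vector which preserves all the fields, or the fields are constant and $\gamma$ is round.

In every case one can thus write
\be\label{gam}
\gamma=R^2\left(\frac{dx^2}{\eta}+\eta\,d\phi^2\right),\qquad \eta(\pm1)=0,\qquad \eta'(\pm1)=\mp2,
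\ee
where $x\in[-1,1]$, $\phi$ has period $2\pi$, $\epsilon=R^2dx\wedge d\phi$, and all functions depend on $x$ only. The area is $4\pi R^2$, and $K=2kR^{-2}\partial_\phi$ with a constant $k$. Rescaling $\Gamma$ and, if necessary, reversing both $x$ and $\phi$, we arrange that $k=0$ (static horizon) or $k=1$ (rotating horizon). Equations (\ref{einK}) and $\alpha=\beta=0$ are now equivalent to
\begin{gather}
2\Gamma\Gamma''-\Gamma'^2=4k^2,\label{G}\\
(\Gamma\eta')'+\frac{4k^2\eta}{\Gamma}=-4R^2\Gamma\rho,\label{eta}\\
(\Gamma E)'=2kB,\qquad(\Gamma H)'=-2kD.\label{EH}
\end{gather}
After the substitution $r\to\Gamma r$ the metric (\ref{nh}) becomes
\be\label{metric}
ds^2=\Gamma\left(-Cr^2dv^2+2dv\,dr\right)+R^2\left[\frac{dx^2}{\eta}+\eta\left(d\phi+\frac{2k}{R^2}\,r\,dv\right)^2\right],
\ee
with $C=2\Gamma p+R^{-2}\left(2k^2\eta/\Gamma-\frac12(\eta\Gamma')'\right)$. By (\ref{dp}) and (\ref{G})--(\ref{EH}), $C$ is constant, and averaging over $x$ gives
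\be\label{C}
C=\int\left(\Gamma p+\frac{k^2\eta}{R^2\Gamma}\right)dx .
\ee
All integrals over $x$ run from $-1$ to $1$. For $C>0$ the first bracket in (\ref{metric}) is the metric of $AdS_2$.

To describe the charges, put $u=(D,B)$ and introduce a plane curve $c(x)$ by
\be
q=(Q,P)=\frac{R^2}{2}\int u\,dx,\qquad c'=R^2u,\qquad c(\pm1)=\pm q .
\ee
Its second component is the potential $A_\phi$ which takes opposite values at the two poles. The angular momentum is the Komar integral with its electromagnetic completion (cf. \cite{KL2,HHK}),
\be\label{J}
J=\frac1{16\pi}\int_\Sigma(h_\phi+4A_\phi D)\,\epsilon=J_g-\frac14\int c\wedge c'\,dx,\qquad J_g=\frac{kR^2}{4}\int\frac{\eta}{\Gamma}\,dx,
\ee
where $c\wedge c'=c_1c_2'-c_2c_1'$.

Three facts about (\ref{G}) and (\ref{eta}) will be used. The first concerns $\Gamma$. Differentiation of (\ref{G}) shows that it is a quadratic polynomial. For $k=0$ it is the square of a linear function. For $k=1$, with $\Gamma_\pm=\Gamma(\pm1)$,
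\be\label{par}
\Gamma=\tfrac14\left[\Gamma_-(1-x)^2+2n(1-x^2)+\Gamma_+(1+x)^2\right],\qquad n^2=\Gamma_+\Gamma_--4 .
\ee
In the latter case let $d\theta=2dx/\Gamma$, with $\theta\in[-\theta_0,\theta_0]$. Then
\be\label{theta}
\eta_{\theta\theta}+\eta=-R^2\Gamma^2\rho,\qquad \theta_0=\int\frac{dx}{\Gamma}=\frac\pi2-\arctan\frac n2 .
\ee
Integrating the differential equation against $\cos(\pi\theta/2\theta_0)$, one sees that every rotating horizon has $\theta_0\le\pi/2$, that is $n\ge0$. Equality holds if and only if $\rho\equiv0$.

The second fact is a criterion for smoothness at the poles. Let $R$, $\Gamma$ and $\rho(x)>0$ be given, with either $k=0$ or $n>0$. Then (\ref{eta}) has a unique solution which vanishes at $x=\pm1$, and this solution is positive in between. For $k=0$ this is the maximum principle, while for $k=1$
\be\label{green}
\eta(\theta)=\frac{R^2}{\sin2\theta_0}\int_{-\theta_0}^{\theta_0}\sin(\theta_0+\theta_<)\sin(\theta_0-\theta_>)\,(\Gamma^2\rho)(\tilde\theta)\,d\tilde\theta,
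\ee
where $\theta_<$ and $\theta_>$ are the smaller and the larger of $\theta$, $\tilde\theta$. Let $\delta\Gamma$ be a variation of $\Gamma$ through solutions of (\ref{G}) with the same $k$. Its end values $\delta\Gamma_\pm$ are arbitrary. The linearization of (\ref{G}) says that $\delta\Gamma/\Gamma$ solves the homogeneous version of (\ref{eta}), so Green's identity gives $[\eta'\delta\Gamma]_{-1}^{1}=-4R^2\int\rho\,\delta\Gamma\,dx$. Consequently $\eta'(\pm1)=\mp2$ holds if and only if
\be\label{reg}
\delta\Gamma_++\delta\Gamma_-=2R^2\int\rho\,\delta\Gamma\,dx\qquad\mbox{for all such }\delta\Gamma .
\ee

The third fact is an inequality. Given a horizon, let $\tilde\Gamma=\tilde\psi^2$ be any positive solution of (\ref{G}) on $[-1,1]$ with the same $k$. The second equation in (\ref{einK}) is $-\frac12\eta''-2R^2\rho=(\eta\psi')'/\psi+k^2\eta/\Gamma^2$. Multiply it by $\tilde\Gamma$ and integrate by parts, using (\ref{gam}) and $\frac12\tilde\Gamma''-\tilde\psi'^2=k^2/\tilde\Gamma$. The result is
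\be\label{key}
\tilde\Gamma_++\tilde\Gamma_--2R^2\!\int\tilde\Gamma\rho\,dx-\frac{8J_g}{R^2}
=\int\eta\left[\Gamma\Big(\big(\tilde\psi/\psi\big)'\Big)^2+k^2\tilde\Gamma\Big(\frac1{\tilde\Gamma}-\frac1\Gamma\Big)^2\right]dx\ \ge0 .
\ee
Equality holds precisely when $\tilde\Gamma\propto\Gamma$, which for $k=1$ means $\tilde\Gamma=\Gamma$. This is a form of the stability inequality behind the area bounds of Einstein--Maxwell theory \cite{GJR}.

Let us apply (\ref{key}) with $\tilde\Gamma(x)=\Gamma(-x)$. Subtracting the same identity for $\tilde\Gamma=\Gamma$, we get
\be\label{refl}
\int\big(\Gamma(x)-\Gamma(-x)\big)\big(\rho(x)-\rho(-x)\big)\,dx\ge0,
\ee
with equality only if $\Gamma$ is even. Thus $\Gamma$ must be even whenever $\rho$ is a non-increasing function of $\Gamma$.

On a static horizon $\Gamma$ is monotonic, and (\ref{diff}), (\ref{EH}) give $\rho'=-(E,H)M^{-1}(E,H)^T\,\Gamma'/\Gamma$. If $M>0$, it follows that $\Gamma$ is even and hence constant. The fields are then constant, $\eta=1-x^2$, $R^2=1/(2\rho)$ and $C=2\Gamma p$. This proves the following.

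\medskip\noindent
{\bf A.} {\it A static horizon on which $M>0$ has as its near horizon geometry the product of a round sphere of curvature $2\rho$ and a two-dimensional spacetime of constant curvature $-2p$. For $p>0$ this is $AdS_2\times S^2$.}
\medskip

The statement covers all causal theories with $L(0,0)=0$. The causality conditions \cite{SPL,RT} require that $L_X>0$, that $L$ be convex in $(X,Y)$, and that $L_X>B^2L_{XX}-2EBL_{XY}+E^2L_{YY}$. They give $\partial_E^2L>0>\partial_B^2L$, which is the condition $M>0$. Strict convexity of $\rho$ in turn gives $\rho>0$ and $p>0$ for a nonzero field.

The same reflection settles the rotating case in a duality invariant theory. Here $\rho=\rho(\sigma)$ with $\sigma=|u|$, and we take $\rho(0)=\rho_\sigma(0)=0$, $\rho_{\sigma\sigma}>0$. The vectors $(E,H)$ and $u$ are parallel, so by (\ref{EH}) the length $\Gamma\rho_\sigma$ of $\Gamma(E,H)$ is constant. Hence $\rho$ is a non-increasing function of $\Gamma$, and $\Gamma$ is even. If the field vanishes, then $n=0$ and one recovers the Kerr horizon
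\be\label{kerr}
\Gamma=1+x^2,\qquad\eta=2(1-x^2)/\Gamma,\qquad R^2=2J .
\ee
Otherwise $n>0$, and (\ref{G}), (\ref{EH}) integrate to
\be\label{sd}
\Gamma=\nu+\frac{x^2}{\nu},\qquad \rho_\sigma=\frac{|w_0|}{\Gamma},\qquad E+iH=\frac{w_0}{\Gamma}\exp\left(-\frac{2i}{|w_0|}\int_0^x\sigma\,dx\right),
\ee
with $\nu>1$ and a complex constant $w_0$. Condition (\ref{reg}) holds identically for the odd variation $\delta\Gamma=x$. For $\delta\Gamma=\partial_\nu\Gamma$ it fixes the radius,
\be\label{R}
R^2=(\nu^2-1)\Big/\int(\nu^2-x^2)\,\rho\,dx .
\ee
We have obtained a complete list.

\medskip\noindent
{\bf B.} {\it In a duality invariant theory with $\rho_{\sigma\sigma}>0$, every rotating horizon is either the Kerr horizon or is given by (\ref{green}), (\ref{sd}), (\ref{R}). Each $\nu>1$ and $w_0\neq0$, with $|w_0|/\nu$ in the range of $\rho_\sigma$, gives a smooth horizon.}
\medskip

In particular, the equatorial symmetry assumed in \cite{HHK} follows from the field equations.

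We now turn to the main question, without assuming duality or parity invariance. Suppose that $L$ is smooth for nonzero fields, that $\rho$ is a smooth function on the whole $u$-plane, and that
\be\label{hyp}
\rho(0)=0,\qquad\nabla\rho(0)=0,\qquad M\ge\tfrac12 .
\ee
Then $\nabla\rho$ is a diffeomorphism of the plane, $\rho\ge\frac14|u|^2$ and $|\nabla\rho|\ge\frac12|u|$. The standing assumptions hold at every nonzero field, because $L_X(E^2+B^2)=u\cdot\nabla\rho>0$.

For $\Gamma$ of the form (\ref{par}) with $n\ge0$, and for any curve with $c(\pm1)=\pm q$, define
\be\label{W}
W_R[\Gamma,c]=R^2(\Gamma_++\Gamma_-)-2\int\left(R^4\,\Gamma\,\rho(c'/R^2)+c\wedge c'\right)dx .
\ee
This functional is akin to the entropy function of \cite{Sen}. In its dependence on $c$ it is a dual action in the sense of Clarke and Ekeland \cite{CE}, and its Euler--Lagrange equations are (\ref{EH}) with $k=1$.

A variation $\xi$ of $c$ is a closed curve, so the isoperimetric and Cauchy--Schwarz inequalities give
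\be\label{iso}
\left|\int\xi\wedge\xi'\,dx\right|\le\frac1{2\pi}\left(\int|\xi'|\,dx\right)^2\le\frac{\theta_0}{2\pi}\int\Gamma|\xi'|^2dx .
\ee
The second variation in $c$ therefore satisfies
\be\label{second}
\delta^2W_R=-\int\left(2\Gamma\,\xi'\cdot M\xi'+4\,\xi\wedge\xi'\right)dx\le-\left(1-\frac{2\theta_0}{\pi}\right)\int\Gamma|\xi'|^2dx .
\ee
This is where the constant $\frac12$ enters. The functional is concave in $c$, and strictly so if $n>0$. Together with (\ref{J}) and (\ref{key}), this shows that a rotating horizon is a saddle point:
\be\label{saddle}
W_R[\Gamma,\tilde c\,]\ \le\ W_R[\Gamma,c]=8J\ \le\ W_R[\tilde\Gamma,c]\qquad\mbox{for all }\tilde c,\ \tilde\Gamma .
\ee

The static and rotating cases are separated by the function
\be
\mu(R)=1-2R^2\rho(q/R^2).
\ee
For a fixed vector $z$ one has $\partial\big(R^2\rho(z/R^2)\big)/\partial R^2=-p\le0$. Hence, for $q\ne0$, $\mu$ increases strictly from $-\infty$ to $1$ and has a single zero $R_0$. By statement A there is exactly one static horizon with charge $q\neq0$. It has $R=R_0$ and $J=0$. There is none with $q=0$.

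On a rotating horizon (\ref{GB}) gives $R^2\int\rho\,dx<1$, and so $\mu(R)>0$ by Jensen's inequality. Any $\Gamma$ in (\ref{par}) is convex and has $\Gamma_++\Gamma_-\ge4$. For $\mu>0$ the straight line $\tilde c=xq$ thus yields
\be\label{low}
W_R[\Gamma,xq]\ge R^2(\Gamma_++\Gamma_-)\,\mu(R)\ge4R^2\mu(R).
\ee
By (\ref{saddle}), all rotating horizons have $J>0$.

To prove uniqueness, take two rotating horizons with the same $q$, and mark the second one with a tilde. We may assume $\tilde R\le R$. Inequality (\ref{key}) for the second horizon, with the test function $\Gamma$, gives
\be
8\tilde J_g\le\tilde R^2\left[\Gamma_++\Gamma_--2\int\Gamma\,\tilde R^2\rho(\tilde c'/\tilde R^2)\,dx\right].
\ee
The bracket is positive, since $\tilde J_g>0$, and it does not decrease when $\tilde R$ is replaced by $R$. Therefore
\be\label{chain}
8\tilde J\le W_R[\Gamma,\tilde c\,]\le 8J,
\ee
and the first inequality is strict unless $\tilde R=R$ and $\tilde\Gamma=\Gamma$. If $\tilde J=J$, the two horizons thus share $R$ and $\Gamma$. For $n>0$ strict concavity gives $\tilde c=c$, while for $n=0$ both fields vanish. Finally, $\tilde\eta=\eta$ by (\ref{gam}) and (\ref{eta}). The argument also shows that $R$ increases strictly with $J$ at fixed $q$.

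It remains to prove existence. For $q=0$ it is provided by (\ref{kerr}), so let $q\neq0$. On the closed region $\Gamma_\pm>0$, $\Gamma_+\Gamma_-\ge4$ define
\be
V_R(\Gamma_+,\Gamma_-)=\sup_cW_R[\Gamma,c],
\ee
the supremum being taken over smooth curves. As a supremum of continuous functions, $V$ is lower semicontinuous in $(R,\Gamma_+,\Gamma_-)$.

In the interior of the region $n>0$. By (\ref{iso}) and (\ref{second}), $-W_R$ is then strictly convex, coercive and weakly lower semicontinuous on the $H^1$ curves with the given ends, so it has a unique minimizer. Variations whose derivative is bounded and supported on the sets $\{|c'|\le N\}$ show that $R^2\Gamma\nabla\rho(c'/R^2)-2(c_2,-c_1)$ is constant almost everywhere. Inverting $\nabla\rho$, we see that $c$ is smooth and solves (\ref{EH}). By (\ref{second}) the linearized boundary value problem has no kernel. The implicit function theorem then shows that $c$ and $V$ depend smoothly on $(R,\Gamma_+,\Gamma_-)$ for $n>0$.

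The field on this curve stays away from zero. Indeed, $w=\Gamma(E,H)$ obeys $|w'|=2|u|\le4|w|/\Gamma$, so $|w|$ varies by at most the factor $e^{4\theta_0}\le e^{2\pi}$. At some point $|u|\ge|q|/R^2$. Hence, for fixed $R$ and bounded $\Gamma_\pm$, one has $\rho\ge\rho_*$ everywhere, with a constant $\rho_*>0$ which is uniform as $n\to0$.

Fix $R>R_0$. By (\ref{low}) and lower semicontinuity, $V_R$ attains its minimum. The minimum does not lie on the boundary. To see this, take a boundary point $\Gamma^{(0)}$ and define $\Gamma^{(n)}$ by adding $n^2/\Gamma_-$ to $\Gamma_+$. Then $\Gamma^{(n)}-\Gamma^{(0)}\ge\frac n2(1-x^2)$. Evaluating both functionals on the curve which is optimal for $\Gamma^{(n)}$, we get
\be
V_R(\Gamma^{(n)})\le V_R(\Gamma^{(0)})+\frac{R^2n^2}{\Gamma_-}-\frac43R^4\rho_*n,
\ee
and the correction is negative for small $n>0$. At an interior minimum $W_R$ is stationary in both $c$ and $\Gamma$, and stationarity in $\Gamma$ is exactly condition (\ref{reg}). We thus obtain a smooth rotating horizon with radius $R$, charge $q$ and $8J(R)=\min V_R$.

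The function $J(R)$ is lower semicontinuous, because $V$ is and because (\ref{low}) confines the minimizers locally to a compact set. It is upper semicontinuous, because $V$ is continuous in $R$ at an interior point. By (\ref{low}), $J\to\infty$ as $R\to\infty$. To study $R\to R_0$, take $\Gamma=\nu+x^2/\nu\ge\nu$ and $c=xq+\xi$. In terms of the $L^2$ norm, (\ref{hyp}) gives for large $\nu$
\be
W_R\le2R^2\nu\mu+\frac{2R^2}{\nu}-\frac\nu2\|\xi'\|^2+{\rm const}\left(\|\xi'\|+\|\xi'\|^2\right)\le2R^2\nu\mu(R)+O(1/\nu),
\ee
uniformly in $\xi$ and in bounded $R$. Sending first $R\to R_0$ and then $\nu\to\infty$, we find $J\to0$. So $J(R)$ takes every positive value, and we arrive at the main result.

\medskip\noindent
{\bf C.} {\it Let the energy density obey (\ref{hyp}). For every $(J,Q,P)\ne(0,0,0)$ with $J\ge0$ there is exactly one horizon with these charges, and there are no other horizons. For $J=0$ its near horizon geometry is $AdS_2\times S^2$. For $J>0$ it is the fibration (\ref{metric}) over $AdS_2$ with $k=1$, and its area $4\pi R^2$ increases strictly with $J$. For $q\ne0$ and $J>0$ the area is determined by}
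\be\label{minmax}
8J=\min_\Gamma\,\sup_c\,W_R[\Gamma,c].
\ee

The restriction $J\ge0$ only fixes the direction of $\phi$. The proof has two further consequences. First, uniqueness uses $M\ge\frac12$ only on a convex set which contains the origin and the field values of the two horizons. It therefore applies at moderate fields in any theory with a smooth Maxwell limit. In Born--Infeld theory, where $\rho=b\sqrt{b^2+\sigma^2}-b^2$, it applies for $\sigma^2\le(2^{2/3}-1)b^2$. Second, $W_R$ decreases when $\rho$ increases. If, in addition to (\ref{hyp}), $\rho\le\frac12|u|^2$, comparison of (\ref{minmax}) with the Maxwell case gives
\be
R^4\le4J^2+(Q^2+P^2)^2 .
\ee
The entropy is then at most that of the extreme Kerr--Newman black hole with the same charges.

The constant $\frac12$ in (\ref{hyp}) cannot be lowered. Consider ModMax electrodynamics \cite{BLST}, whose NUT-charged and rotating solutions were studied in \cite{BKP,BCH}. It has $\rho=\frac\lambda2\sigma^2$ and $M=\lambda$, where $\ln(1/\lambda)\ge0$ is the usual coupling constant. In (\ref{sd}) the phase of $E+iH$ is now $\arg w_0-\theta/\lambda$, so $c$ is a clockwise circular arc of angle $2\theta_0/\lambda$ and radius $\ell=\frac12R^2|w_0|$. Equations (\ref{R}), (\ref{theta}) and (\ref{J}) give
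\begin{gather}
\ell^2=\frac{\lambda R^2\cos\theta_0}{\sin^2\theta_0},\qquad \eta=\frac{2(\cos\theta-\cos\theta_0)}{\sin^2\theta_0},\\
Q^2+P^2=\ell^2\sin^2\frac{\theta_0}{\lambda},\qquad 2J=\ell^2\left(\frac{\tan\theta_0}{\lambda}-\frac12\sin\frac{2\theta_0}{\lambda}\right).
\end{gather}
Here $R>0$, $\theta_0\in(0,\pi/2)$ and $\arg w_0$ are arbitrary. For $\lambda=1$ one recovers the Kerr--Newman relation $R^4=4J^2+(Q^2+P^2)^2$.

Let $\lambda<\frac12$. As $\theta_0$ runs over $(0,\lambda\pi)$, the ratio $J/(Q^2+P^2)$ goes from $0$ to $\infty$. Every charged horizon with $\theta_0\in(\lambda\pi,\pi/2)$ therefore has a partner with $\theta_0<\lambda\pi$ and the same ratio. Adjusting $R$ and $\arg w_0$ of the partner makes $J$, $Q$ and $P$ all agree. The two horizons differ, since $\max\eta=2/(1+\cos\theta_0)$. Hence ModMax horizons are determined by their charges if and only if $\lambda\ge\frac12$.

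Let us finally return to regular black holes. Let $L(X)$ be smooth for $X<0$. For a purely magnetic field $\rho(B)=-L(-B^2/2)$, $H=\rho_B$, $L_X=H/B$ and $M={\rm diag}(1/L_X,\rho_{BB})$. The spherically symmetric solution with charge $P>0$ has $-g_{tt}=g^{rr}=1-2m(r)/r$, where $dm/dr=r^2\rho(P/r^2)$. Suppose that one such solution is a black hole with a regular centre and finite mass. Then $\rho$ is bounded as $B\to\infty$, it is positive somewhere because there is a horizon, and $\int\rho B^{-5/2}dB$ converges at $B=0$.

We claim that there is an interval $I_0$ on which $\rho>0$, $\rho_B>0$, $\rho_{BB}<0$, and on which $(\rho^2)_{BB}$ takes both signs. There is a point where $\rho>0$ and $\rho_B>0$, since otherwise $\rho$ would stay above a positive constant as $B\to0$ and the mass would diverge. Let $I$ be a maximal interval with these two properties. The function $(\rho^2)_B$ is positive on $I$, and its lower limit at both ends is zero. At a finite nonzero end this holds by maximality, and at infinity by the boundedness of $\rho$. At $B=0$ it holds because monotonicity and finite mass give $\rho=o(B^{3/2})$. Thus $(\rho^2)_{BB}=2\rho_B^2+2\rho\rho_{BB}$ takes both signs on $I$.

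Choose for $I_0$ a component of the set $I\cap\{\rho_{BB}<0\}$ which contains a point with $(\rho^2)_{BB}<0$. If $I_0=I$, the claim is proved. Otherwise $I_0$ has an end point in $I$. There $\rho_{BB}=0$, so $(\rho^2)_{BB}>0$ nearby, and the claim follows again.

On $I_0$ one can use $H$ as the variable and write $\rho=\varrho(H)$. Equations (\ref{G}) and (\ref{EH}) with $k=0$ are solved by
\be\label{warp}
\Gamma=(1+sx)^2,\qquad E=D=0,\qquad H=\frac{H_0}{(1+sx)^2}.
\ee
For $\delta\Gamma=1+sx$, condition (\ref{reg}) fixes $R^{-2}=\int(1+sx)\rho\,dx$. For $\delta\Gamma=(x-s)(1+sx)$ it requires the vanishing of
\be
\Phi(H_0,s)=\int(x-s)(1+sx)\,\varrho\left(\frac{H_0}{(1+sx)^2}\right)dx .
\ee
Expanding in $s$ and using $\varrho_H=\rho_B/\rho_{BB}$, we find
\be
\Phi=-\frac{4s}{3}\left(\varrho+H\varrho_H\right)\Big|_{H_0}+O(s^2)=-\frac{2s}{3}\,\frac{(\rho^2)_{BB}}{\rho_{BB}}\bigg|_{H_0}+O(s^2).
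\ee
Pick two points of $I_0$ at which $(\rho^2)_{BB}$ has opposite signs. For every sufficiently small $s>0$, $\Phi$ is defined between the corresponding values of $H_0$ and changes sign there, so it has a zero. Each such $s$ gives a smooth static horizon. Different $s$ give different horizons, because $\max\Gamma/\min\Gamma$ is an invariant. The eigenvalue $-2\rho$ of the Einstein tensor varies over $\Sigma$, which establishes the last statement.

\medskip\noindent
{\bf D.} {\it Every Lagrangian $L(X)$, smooth for $X<0$, which supports a spherically symmetric regular magnetic black hole of finite mass also admits a continuum of smooth static horizons of spherical topology which are not spherically symmetric. Their near horizon geometries are not locally isometric to $AdS_2\times S^2$.}
\medskip

By (\ref{C}), the type of the warped factor for small $s$ is decided by the sign of $p=B\rho_B-\rho$ at the inflection point of $\rho^2$. For the Dymnikova metric \cite{Dym}, $\rho\propto e^{-z}$ with $z=(B_0/B)^{3/2}$. The inflection point is $z=5/6$, where $p=\rho/4$, so one gets a warped product of $AdS_2$ and a sphere. For the Bardeen metric, $\rho\propto\big(B/(B+B_0)\big)^{5/2}$. The inflection point is $B=2B_0$, where $p=-\rho/6$, and the factor is $dS_2$. In agreement with statement A, these solutions lie in the acausal range $\rho_{BB}<0$, which the argument above shows to be unavoidable in such models. A similar branching of warped solutions from a product is known in flux compactifications \cite{Kin}.

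To conclude, the Kerr--Newman horizon theorem extends to every nonlinear electrodynamics which obeys (\ref{hyp}), and it fails for any smaller constant. The universality of $AdS_2\times S^2$ among static horizons needs no symmetry assumption in causal theories, but it does need one in the magnetic regular black hole models. All these results concern the horizon and its near horizon geometry. Which of the solutions extend to asymptotically flat black holes is not decided here.

\end{document}
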